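\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title[The full Birkhoff spectrum]{The full Birkhoff spectrum for piecewise monotone interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\hyp}{\dim_{\mathrm{hyp}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
Jordan and Rams computed the Hausdorff dimension of the level sets of Birkhoff averages for a piecewise monotone map, after discarding the points whose lower Lyapunov exponent is not positive. We study the whole level sets in the same setting. For a map with $N$ pieces, their formula gives the dimension of the whole level set at every non-parabolic level, with at most $2N$ exceptions. A piecewise affine map can have $N/8$ exceptional levels, each of positive Lebesgue measure. On the parabolic levels the spectrum is essentially arbitrary: every Borel function with values in $[\epsilon,1]$ occurs for a $C^{1+\beta}$ map with two full branches.
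\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an interval map, $A$ an invariant set and $f$ a real function. We write $S_nf=\sum_{i<n}f\circ T^i$, and put
\[
A(x,f)=\lim_{n\to\infty}\frac1nS_nf(x),\qquad L_a=\{x\in A: A(x,f)=a\}.
\]
The function $a\mapsto\dim_HL_a$ is the dimension Birkhoff spectrum of $f$.

On conformal repellers this function is determined by the pressure, by the work of Barreira and Saussol \cite{BS} and of Feng, Lau and Wu \cite{FLW}. Markov maps with parabolic points are treated in \cite{GR,JJOP,A1}, and smooth maps with critical points in \cite{C,A2}. For maps with infinitely many branches, Iommi, Jordan and Todd \cite{IJT} showed that transience can destroy the expected formula; see also \cite{BT}. Results prescribing other kinds of spectra can be found in \cite{BuS,HLT}.

For general piecewise monotone maps, Hofbauer \cite{H2} obtained the entropy and Lyapunov spectra. Jordan and Rams \cite{JR} then computed $\dim_H(L_a\cap D_0)$, where $D_0$ is the set of points with positive lower Lyapunov exponent. They left open the dimension of $L_a$ itself. They also pointed out that it was unknown whether all Birkhoff averages belong to the interval $H$ of values seen by Markov subsystems. Both questions are related to the problem of Hofbauer and Raith \cite{HR2} on approximating ergodic measures by periodic ones. Such an approximation exists for measures of positive entropy \cite{T}, but the difficulty here comes from zero entropy.

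We answer both questions. Outside the parabolic part of $H$, the restriction to $D_0$ can be removed at all but finitely many levels. Apart from a countable set of points, only finitely many averages fall outside $H$. Exceptional levels do occur, even for piecewise affine maps. On the parabolic part we determine which functions bounded away from zero can be spectra, and the only restriction is one of measurability. The statements are in Section \ref{sec:results}, after the notation has been set up.

\section{Piecewise monotone maps}\label{sec:maps}

We work in the setting of \cite{H2,JR}. Let $C=\{0=c_0<\dots<c_N=1\}$ and let $\mathcal Z$ be the family of the $N$ components of $[0,1]\setminus C$. The map $T:[0,1]\to[0,1]$ is continuous and strictly monotone on each of them.

A function is \emph{regular} if it has finite one-sided limits everywhere. Such a function is bounded and has countably many discontinuities. Its oscillation is less than a given $\epsilon$ on each component of the complement of a suitable finite set. We assume that $f$ and $\phi=\log|T'|$ are regular, so that $|TI|=\int_Ie^\phi$ for intervals $I$ disjoint from $C$.

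Let $\mathcal Y$ be $\mathcal Z$, or a refinement obtained by adding finitely many points to $C$. Its \emph{$n$-cylinders} are the nonempty open intervals $Y_0\cap T^{-1}Y_1\cap\dots\cap T^{-(n-1)}Y_{n-1}$ with $Y_i\in\mathcal Y$. The $0$-cylinder is $(0,1)$, and $I_n(x)$ is the $n$-cylinder containing $x$. We fix a closed set $A\subset[0,1]$ such that:
\begin{itemize}
\item $A$ is completely invariant: for $x\notin C$, $x\in A$ if and only if $Tx\in A$;
\item $T|_A$ is transitive: some orbit in $A\setminus C$ has $\omega$-limit set $A$;
\item $\mathcal Z$ is generating: the maximum of $\diam(I\cap A)$ over the $n$-cylinders $I$ tends to $0$;
\item $T|_A$ has positive topological entropy.
\end{itemize}
Then $A$ has no isolated points. Let $Z$ be the countable set of points of $A$ whose orbit is finite or meets $C$. The lower and upper limits of $\frac1nS_n\phi(x)$ are denoted by $\underline\chi(x)$ and $\overline\chi(x)$, and
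\[
D_0=\{x\in A:\underline\chi(x)>0\},\qquad D^+=\{x\in A:\overline\chi(x)>0\}.
\]

A nonempty closed set $B\subset A$ is \emph{Markov} if there is a finite partition into intervals of monotonicity such that, for all its elements $Y_1,Y_2$, the set $T(B\cap Y_1)$ is contained in $B$ and either misses $Y_2$ or contains $B\cap Y_2$. Such a set is coded by a subshift of finite type. The pressure of a regular function $\psi$ is
\[
P(\psi)=\sup\{P(T|_B,u): B\text{ Markov},\ u\text{ continuous},\ u\le\psi\}.
\]
Let $\mathcal E$ be the set of ergodic measures of positive entropy supported on Markov sets. For $\mu\in\mathcal E$, the exponent $\lambda(\mu)=\int\phi\,d\mu$ is positive and $\dim_H\mu=h(\mu)/\lambda(\mu)$, see \cite{HR1}. These measures have no atoms, so the variational principle on $B$ gives
\begin{equation}\label{eq:P0}
P_0(\psi):=\sup_{\mu\in\mathcal E}\Big(h(\mu)+\int\psi\,d\mu\Big)\le P(\psi).
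\end{equation}
The hyperbolic dimension is $\hyp(A)=\sup_{\mu\in\mathcal E}\dim_H\mu$. We use the convention $\dim_H\emptyset=0$.

\section{Thermodynamical formalism and Birkhoff spectra}\label{sec:results}

Let $H$ be the set of limits of $\int f\,d\mu_n$, where the $\mu_n$ are non-atomic ergodic measures on Markov sets. It is a closed interval \cite{JR}. Its \emph{parabolic part} $H_p$ consists of the limits which can be reached with $\lambda(\mu_n)\to0$, and $H_h=H\setminus H_p$. For $a\in H$ put
\[
\delta_0(a)=\sup\Big\{t:\inf_{q\in\R}P(q(f-a)-t\phi)>0\Big\},\qquad \delta(a)=\max\{\delta_0(a),0\},
\]
and put $\delta(a)=0$ for $a\notin H$.

\begin{thm}[Jordan and Rams \cite{JR}]\label{thm:JR}
If $a\in H$ then $\dim_H(L_a\cap D_0)=\delta(a)$. If $a\in H_p$ then $\dim_HL_a\ge\hyp(A)$.
\end{thm}

Together with the results for parabolic Markov maps, this suggests that $\dim_HL_a$ equals $\delta(a)$ outside $H_p$ and $\hyp(A)$ on $H_p$. We determine how much of this is true.

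\subsection{The main result}

\begin{thm}\label{thm:main}
Let $T$, $A$ and $f$ be as in Section \ref{sec:maps}.
\begin{enumerate}
\item For every $a\in\R$ we have $\dim_H(L_a\cap D^+)=\delta(a)$.
\item There is a set $E$ of at most $2N$ real numbers such that
\[
\dim_HL_a=\delta(a)\qquad\text{for all }a\in\R\setminus(H_p\cup E).
\]
More precisely, $L_a\subset D^+\cup Z$ for $a\in H_h\setminus E$, and $L_a\subset Z$ for $a\notin H\cup E$.
\item If every non-atomic ergodic measure on $A$ is a weak* limit of measures on periodic orbits in $A$, then one can take $E=\emptyset$.
\end{enumerate}
\end{thm}

For $A=[0,1]$, the assumption of part (3) holds if $T$ is continuous \cite{Bl}, monotonic mod one \cite{H3}, or has two pieces \cite{HR2}. Whenever $\hyp(A)=\dim_HA$, Theorems \ref{thm:JR} and \ref{thm:main} give $\dim_HL_a$ for every $a\notin E$.

The next two theorems show that neither $H_p$ nor $E$ can be omitted from part (2). Recall that every Borel set is analytic.

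\begin{thm}\label{thm:para}
Let $0<\epsilon<1$ and $\Delta:[0,1]\to[\epsilon,1]$. There are $T,A,f$ as in Section \ref{sec:maps} with
\[
\dim_HL_a=\Delta(a)\qquad\text{for all }a\in[0,1]
\]
if and only if $\{\Delta>t\}$ is an analytic set for every $t$. In that case one can arrange that:
\begin{enumerate}
\item $A$ is the Cantor set defined by two increasing $C^{1+\beta}$ branches onto $[0,1]$, for some $\beta>0$;
\item $f=0$ on the domain of the first branch and $f=1$ on that of the second;
\item $H_p=[0,1]$ and $\hyp(A)\le\epsilon$.
\end{enumerate}
\end{thm}

These maps have $T'<1$ at some points, so they are not covered by \cite{JJOP}. In \cite{JR}, $\hyp(A)$ is also described as the supremum of the dimensions of Markov sets. The definition by measures is the one used in the proofs there, and the two can differ: our Cantor set is itself Markov and has positive Lebesgue measure.

\begin{thm}\label{thm:affine}
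Let $M\ge1$ and $0<\epsilon<1$. There are maps $T_v$, indexed by the probability vectors $v=(v_1,\dots,v_M)$, each with $8M$ increasing affine pieces, which satisfy our assumptions with $A=[0,1]$. They are all topologically conjugate, and corresponding pieces have equal slopes. Each has ergodic measures $\mu_1,\dots,\mu_M$, which correspond under the conjugacies, such that for every regular $f$:
\begin{enumerate}
\item $H_p=\emptyset$, $\hyp(A)\le\epsilon$, and $\delta(a)\le\epsilon$ for all $a$;
\item $L_a$ has positive Lebesgue measure if $a=\int f\,d\mu_i$ for some $i$ with $v_i>0$;
\item $\dim_HL_a\le\epsilon$ for all other $a$.
\end{enumerate}
One can choose $f$ so that the numbers $\int f\,d\mu_i$ are distinct and lie outside $H$, or so that they are distinct and lie in the interior of $H$.
\end{thm}

Thus the bound $2N$ is optimal up to a constant factor. Varying $v$, with $f$ constant on the pieces, shows that the dimension at an exceptional level is not determined by the symbolic dynamics together with $f$ and $\phi$. We do not determine the best constant. Nor do we decide whether a piecewise $C^2$ map can have $\dim_HL_a>\hyp(A)$ for infinitely many $a\in H_p$.

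Section \ref{sec:upper} proves part (1) of Theorem \ref{thm:main}, and Section \ref{sec:finite} proves parts (2) and (3). Theorems \ref{thm:para} and \ref{thm:affine} are proved in Sections \ref{sec:para} and \ref{sec:examples}.

\section{Dimension of $L_a\cap D^+$}\label{sec:upper}

\subsection{Preparation -- branches and horseshoes}

The two lemmas below are versions of standard facts from Hofbauer's theory \cite{H1,H2}. We prove them in the form that we need.

An open interval is \emph{essential} if it meets $A$. It then contains infinitely many points of $A$, so it cannot lie in cylinders of every level. From now on, a \emph{branch of order $n$} on an open interval $V$ is a map $g$ from $V$ into an $n$-cylinder of $\mathcal Z$ with $T^n\circ g=\mathrm{id}$. Compositions of branches are branches, and $g(V\cap A)=gV\cap A$. Distinct branches of the same order on $V$ have disjoint images.

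A \emph{germ} is a one-sided point $y^+$ or $y^-$ such that $A$ accumulates at $y$ from that side. A neighbourhood of $y^+$ is an open interval containing some $(y,y+\eta)$, and similarly for $y^-$. The map $T$ acts on germs, and regular functions have values at germs. By transitivity every germ is the image of a germ.

Suppose that $y^+$ has period $r$ and that $V=(y,y+\eta)$ lies in an $r$-cylinder. As $V$ is essential, $T^rV\subset V$ is impossible, so $T^rV\supset V$. This gives a branch $g:V\to V$ of order $r$, and the intervals $g^kV$ shrink to $y$. We call $g$ the \emph{local branch} of the germ. The same applies to $y^-$.

\begin{lem}\label{lem:cover}
Let $U$ be essential. Every germ has a neighbourhood which admits a branch into $U$. Consequently, finitely many intervals admitting a branch into $U$ cover all but finitely many points of $A$.
\end{lem}

\begin{proof}
Let $O$ be the union of the open intervals which admit a branch into $U$. Then $T(O\setminus C)\subset O$. An essential component of $O$ which misses $C$ is mapped into an essential component. Repeating this, we must arrive at a component which meets $C$.

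Take the finitely many essential components meeting $C$, cut them at $C$, and follow each essential piece until it is mapped into such a component again. All the components involved form a finite union of intervals $O'$ with $T((O'\cap A)\setminus C)\subset O'$. The dense orbit enters $O'$ and stays there. Hence $A\subset\overline{O'}$, and $A\setminus O$ is finite.

So the set $\Gamma$ of germs for which the assertion fails is finite. It contains all preimages of its elements, and every element has a preimage. Hence each germ in $\Gamma$ is periodic and has only one preimage. Suppose that there is such a germ, of period $r$, with local branch $g:V\to V$. If $V$ is small, then $g(z)$ is the only preimage of $z\in V$ under $T^r$ which lies in an $r$-cylinder. So an orbit avoiding $C$ which visits $V$ must do so in its first $r$ steps. For small $V$ this is false for the dense orbit. Thus $\Gamma=\emptyset$. The last statement follows by compactness.
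\end{proof}

\begin{lem}\label{lem:horse}
Let $V$ be essential, let $g_1,\dots,g_k:V\to V$ be distinct branches of order $n$, with $k\ge2$, and let $(p_i)$ be a positive probability vector. There is $\mu\in\mathcal E$ with $nh(\mu)=-\sum p_i\log p_i$ and
\[
\sum_ip_i\inf_{g_iV}S_n\psi\le n\int\psi\,d\mu\le\sum_ip_i\sup_{g_iV}S_n\psi
\]
for every regular $\psi$. In particular,
\begin{equation}\label{eq:horse}
\sum_i\exp\Big(\inf_{g_iV}S_n\psi\Big)\le e^{nP_0(\psi)}.
\end{equation}
\end{lem}

\begin{proof}
The closures of the sets $g_{i_1}\cdots g_{i_j}(V\cap A)$ shrink to points. This codes a compact set $\Lambda\subset A$ by the full shift on $k$ symbols. Off a countable set the coding is injective and conjugates the shift to $T^n$. Push the Bernoulli measure forward to $\Lambda$ and average its first $n$ images under $T$. The result is an ergodic measure $\mu$ with the stated entropy and integrals.

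To find a Markov set, let $W$ be the interior of the convex hull of $\Lambda$. Let $Q$ be the set of endpoints of the intervals $T^jg_iW$, $0\le j<n$. It includes the endpoints of $W$. In the partition given by $C\cup Q$, call an element admissible if it lies in one of the intervals $T^jg_iW$. The image of an admissible element has its endpoints in $Q$. By complete invariance, the closure of the set of points of $A$ whose orbits stay in admissible elements is therefore a Markov set. It supports $\mu$.

For \eqref{eq:horse}, take $p_i$ proportional to the $i$th term of the sum.
\end{proof}

\subsection{Upper bound}

Since $D_0\subset D^+$, the lower bound in Theorem \ref{thm:main}(1) follows from Theorem \ref{thm:JR}. For the upper bound, fix $t>\delta(a)$ and $\alpha,\gamma>0$. It is enough to prove
\begin{equation}\label{eq:goal}
\dim_H(L_a\cap\{\overline\chi>\alpha\})\le t+\gamma.
\end{equation}

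Put $\eta=\alpha\gamma/10$. There is $q$ such that $\psi=q(f-a)-t\phi$ satisfies $P_0(\psi)<\eta$. For $a\in H$ this follows from \eqref{eq:P0}. For $a\notin H$ take $|q|$ large, with the appropriate sign. Choose $0<\epsilon<\alpha/2$ with $(2|q|+t)\epsilon<\eta$, and a refinement $\mathcal Y$ on whose elements $f$ and $\phi$ oscillate by less than $\epsilon$. In this subsection all cylinders belong to $\mathcal Y$.

Fix $k$ with $2^{1/k}<e^\eta$, and let $\mathcal F$ be the family of essential $k$-cylinders. Call an $m$-cylinder $I$ \emph{large} if $T^mI$ contains a member of $\mathcal F$.

\begin{lem}\label{lem:large}
There is $K$ such that for every $m$, after at most $K$ large $m$-cylinders are discarded, the remaining ones satisfy $\sum_I\exp(\inf_IS_m\psi)\le Ke^{\eta m}$.
\end{lem}

\begin{proof}
Fix $V\in\mathcal F$. Lemma \ref{lem:cover} gives finitely many intervals $W_i$, with branches $h_i:W_i\to V$ of orders $j_i$. Each $I$ with $T^mI\supset V$ gives a branch $g_I:V\to I$. The intervals $g_IV$ are disjoint and essential. Discard those containing an endpoint of some $W_i$, and assign each of the others to a $W_i$ which contains it. If only one is assigned to $W_i$, discard it too. Otherwise apply \eqref{eq:horse} to the branches $h_ig_I$. It bounds their contribution by $\exp(\eta(m+j_i)+j_i\sup|\psi|)$. Now sum over $i$ and $V$.
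\end{proof}

Let $m\le n$, and suppose that an $m$-cylinder $I$ contains a point $x$ with $|S_mf(x)-ma|\le\epsilon n$. Then
\[
|I|^t\le\exp\big(-t\inf_IS_m\phi\big)\le\exp\big(\inf_IS_m\psi+\eta n\big).
\]
Since also $|I|\le1$, the sum of $|I|^t$ over all large $m$-cylinders of this kind is at most $2Ke^{2\eta n}$.

Let $\mathcal J_n$ be the family of $n$-cylinders containing a point $x\in A$ with $S_n\phi(x)>\alpha n$ and $|S_mf(x)-ma|\le\epsilon n$ for all $m\le n$. All but countably many points of the set in \eqref{eq:goal} are covered by infinitely many $\mathcal J_n$. Each $J\in\mathcal J_n$ has $|J|\le e^{-\alpha n/2}$. Associate with $J$ the large cylinder $I\supset J$ of greatest level $m\le n$. It exists because $(0,1)$ is large.

If a $j$-cylinder is not large, its image under $T^j$ meets at most two members of $\mathcal F$. It therefore contains at most two essential cylinders of each level up to $j+k$. So at most $2(\#\mathcal Y)2^{n/k}$ cylinders $J$ are associated with a given $I$ and $m$. Using $|J|^{t+\gamma}\le|I|^te^{-\alpha\gamma n/2}$, we get
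\[
\sum_{J\in\mathcal J_n}|J|^{t+\gamma}\le4K(\#\mathcal Y)(n+1)e^{3\eta n-\alpha\gamma n/2}.
\]
This is summable in $n$, which proves \eqref{eq:goal}.

\section{The full spectrum outside the parabolic part}\label{sec:finite}

We will show that an orbit whose averages differ from those of all mixtures of periodic orbits must shadow a point of $C$ for a definite fraction of its length. There are only $2N$ ways of doing so. The final count is inspired by the one used by Cyr and Kra \cite{CK} for subshifts of linear complexity. Here the complexity is exponential, and what grows linearly is Hofbauer's Markov diagram \cite{H1}.

\subsection{Periodic germs}

Put $F=(f,\phi)$ and give $\R^2$ the maximum norm. Let $\Omega\subset\R^2$ be the closed convex hull of the averages of $F$ over periodic orbits of germs.

\begin{lem}\label{lem:omega}
If $(a,\lambda)\in\Omega$ then $a\in H$ and $\lambda\ge0$. If moreover $\lambda=0$, then $a\in H_p$.
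\end{lem}

\begin{proof}
It is enough to approximate the points of $\Omega$ by $\int F\,d\mu$ with $\mu\in\mathcal E$. Take periodic germs $y_1,\dots,y_s$, with periods $r_i$ and local branches $g_i:V_i\to V_i$. Composing a branch from Lemma \ref{lem:cover} with a power of $g_i$, we see that $V_i$ admits a branch into every essential interval. So there are branches $h_i:V_{i+1}\to V_i$, with indices mod $s$, and branches $e_1,e_2:V_1\to V_1$ with disjoint images.

Put $G=g_1^{k_1}h_1\cdots g_s^{k_s}h_s$, and apply Lemma \ref{lem:horse} to $Ge_1e_2$ and $Ge_2e_1$. Let the numbers $k_ir_i$ tend to infinity in prescribed proportions. As $F$ has one-sided limits, the resulting integrals tend to the corresponding convex combination of the averages of the $y_i$.
\end{proof}

The next lemma deals with the discontinuities of $F$.

\begin{lem}\label{lem:var}
For every $\epsilon>0$ there are a constant $K$ and a finite union $Q$ of periodic orbits in $A\setminus C$ with the following property. If $x,y\in A$ lie in the same $n$-cylinder of the partition $\mathcal Y$ given by $C\cup Q$, then
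\[
|S_nF(x)-S_nF(y)|\le\epsilon n+K.
\]
\end{lem}

\begin{proof}
Choose a finite set $G$ such that $F$ oscillates by less than $\epsilon/2$ on each component of its complement. Let $Q$ be the union of the periodic orbits in $A\setminus C$ which meet $G$. Fix an integer $M$. Choose $k$ so that, for all $k$-cylinders $I$, $\diam(I\cap A)$ is smaller than every nonzero number among $\dist(z,A)$ and $|T^sz-z|$, where $z\in G$ and $s\le M$.

Call $i<n$ bad for $z\in G$ if $z$ lies in the closed interval between $T^ix$ and $T^iy$. Suppose that $i$ and $i+s\le n-k$ are both bad for $z$, with $1\le s\le M$. Then $z$ and $T^sz$ both lie between $T^{i+s}x$ and $T^{i+s}y$, so $z\in A$ and $T^sz=z$. As $z$ lies in an $(n-i)$-cylinder, its orbit avoids $C\cup Q$. This contradicts the definition of $Q$.

So at most $k+(n/M+1)\#G$ times are bad. At the other times $|F(T^ix)-F(T^iy)|<\epsilon/2$. It remains to take $M$ large.
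\end{proof}

\subsection{Orbits which do not shadow $C$}

\begin{lem}\label{lem:key}
Let $\epsilon$ and $\mathcal Y$ be as in Lemma \ref{lem:var}. There is $K'$ with the following property. Let $x\in A\setminus Z$ and $1\le\ell\le n$. If none of the points $T^jx$, $0\le j\le n-\ell$, lies in an $\ell$-cylinder of $\mathcal Y$ with an endpoint in $C$, then
\[
\dist(S_nF(x),n\Omega)\le\epsilon n+K'\ell.
\]
\end{lem}

\begin{proof}
Consider the essential intervals $V_j=T^jI_j(x)$, $0\le j\le n$. We first show that there are at most $2N\ell+K_1$ different ones, where $K_1$ depends only on $\mathcal Y$.

Given $j$, take the least $i\le j$ such that $V_j=T^iI_i(y)$ with $y=T^{j-i}x$. If $i=0$ then $V_j=(0,1)$. Otherwise, by minimality,
\[
TI_i(y)=TI_1(y)\cap I_{i-1}(Ty)\ne I_{i-1}(Ty).
\]
So $I_i(y)$ shares an endpoint $z\in C\cup Q$ with $I_1(y)$. If $z\in C$, the hypothesis gives $i<\ell$. This accounts for fewer than $2N\ell$ intervals.

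Suppose that $z\in Q$, and let $J_i$ be the $i$-cylinder adjacent to $z$ on a fixed side. If only finitely many $J_i$ are essential, they account for finitely many intervals. Otherwise this side of $z$ is a germ, because $z\in A$ and $J_i$ lie in the same $i$-cylinder of $\mathcal Z$. Let $r$ be the period of this germ. The $J_i$ shrink to $z$, so $T^rJ_{i+r}=T^rJ_r\cap J_i=J_i$ for large $i$. Hence the sequence $T^iJ_i$ takes finitely many values. This proves the count.

Now put $j_0=0$. Given $j_s$, let $j_s'$ be the last $j\le n$ with $V_j=V_{j_s}$. Stop if $j_s'=n$, and otherwise put $j_{s+1}=j_s'+1$. The intervals $V_{j_s}$ are distinct. So the orbit segment splits into at most $2N\ell+K_1$ loops $[j_s,j_s']$ and at most as many single steps.

Take a loop $[j,j']$ of length $m=j'-j\ge1$, and put $V=V_j=V_{j'}$. The interval $T^jI_{j'}(x)$ lies in $V\cap I_m(T^jx)$, and $T^m$ maps it onto $V$. This defines a branch $g:V\to V$. Since $\mathcal Z$ is generating, $g^2$ fixes at most one point of $V\cap A$. Let $y$ be a point of $V\cap A$ which it does not fix. The sequence $g^{2k}y$ is strictly monotone, so it converges to a germ fixed by $T^{2m}$. The average of $F$ over the orbit of this germ is
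\[
\lim_{k\to\infty}\frac1{2m}\big(S_mF(g^{2k}y)+S_mF(g^{2k-1}y)\big).
\]
Both points in this formula lie in $A\cap I_m(T^jx)$. By Lemma \ref{lem:var},
\[
\dist(S_mF(T^jx),m\Omega)\le\epsilon m+K.
\]
For a single step the corresponding distance is at most $2\sup|F|$. Add these estimates and use the convexity of $\Omega$.
\end{proof}

\subsection{Counting the exceptional levels}

Call a point $x\in L_a\setminus Z$ \emph{exceptional} if $a\notin H$, or if $a\in H_h$ and $\overline\chi(x)\le0$. Let $E$ be the set of $a$ for which $L_a$ contains an exceptional point. By Lemma \ref{lem:omega}, every exceptional point satisfies
\begin{equation}\label{eq:far}
\liminf_{n\to\infty}\dist\Big(\frac1nS_nF(x),\Omega\Big)>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
In view of part (1), we only need to show that $\#E\le2N$. Suppose that $x_1,\dots,x_{2N+1}$ are exceptional points with distinct averages $a_i$. Choose $\epsilon$ so that $2\epsilon$ is smaller than all the differences $|a_i-a_{i'}|$, $i\ne i'$, and than all the lower limits \eqref{eq:far}. Take $\mathcal Y$ and $K'$ as above, with $K'>\epsilon$, and put $\ell=\lfloor\epsilon n/K'\rfloor$.

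For large $n$ the conclusion of Lemma \ref{lem:key} fails for every $x_i$. So there are times $j_i\le n-\ell$ such that $T^{j_i}x_i$ lies in an $\ell$-cylinder with an endpoint in $C$. There are at most $2N$ such cylinders, so two of these points, with indices $i\ne i'$, lie in the same one. Since the averages converge and $\ell$ is comparable to $n$,
\[
S_\ell f(T^{j_i}x_i)=S_{j_i+\ell}f(x_i)-S_{j_i}f(x_i)=\ell a_i+o(\ell),
\]
and likewise for $i'$. Lemma \ref{lem:var} gives $|a_i-a_{i'}|\le\epsilon+o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The germs form a closed subset of the double arrow space. This is a compact Hausdorff space on which $T$ and $F$ are continuous. The integrals of $F$ over its invariant Radon probability measures form a compact convex set $\Omega'$. For $x\in A\setminus Z$, the averages of $F$ along $x$ and along a germ at $x$ differ by $o(1)$, because the orbit visits each discontinuity at most once. So all limit points of $\frac1nS_nF(x)$ lie in $\Omega'$.

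Every extreme point of $\Omega'$ comes from an ergodic measure. If this measure has an atom, it lives on a periodic orbit of germs. Otherwise it projects to a non-atomic ergodic measure $\mu$ on $A$. By assumption $\mu$ is a limit of periodic measures, and we may discard the finitely many periodic orbits which meet $C$. As $F$ is continuous $\mu$-almost everywhere, $\int F\,d\mu\in\Omega$. Hence $\Omega'\subset\Omega$, and \eqref{eq:far} is impossible.
\end{proof}

\section{The full spectrum in $H_p$}\label{sec:para}

We prove Theorem \ref{thm:para}. By Frostman's lemma, for $t\ge0$ we have $\dim_HL_a>t$ if and only if some probability measure $\mu$ satisfies $\mu(L_a)=1$ and $\mu(I)\le K|I|^s$ for all intervals $I$, with some integer $K$ and some rational $s>t$. This is a Borel condition on $(a,\mu)$. So the set of such $a$ is analytic, which proves necessity.

For the converse, we build a map under which a set of positive Lebesgue measure drifts towards two neutral fixed points. As in \cite{BT,IJT}, the excess dimension comes from transience. Let $\Sigma=\{0,1\}^\N$, with shift $\sigma$ and with the metric in which cylinders of length $j$ have diameter $2^{-j}$. The first $j$ letters of $d\in\Sigma$ are denoted by $d|_j$.

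\subsection{Encoding the function}

\begin{lem}\label{lem:code}
There is a function $u$ from finite binary words to $[0,1]$ such that
\[
\dim_H\{d\in\Sigma:u(d|_j)\to a\}=\Delta(a)\qquad\text{for all }a\in[0,1].
\]
\end{lem}

\begin{proof}
The set $\Sigma'$ of sequences with infinitely many ones is a $G_\delta$ set homeomorphic to $\N^\N$. Let $t\in(0,1)$ be rational with $\{\Delta>t\}\ne\emptyset$. There is a continuous map $\psi_t$ of $\Sigma'$ onto $\{\Delta>t\}$. Split $\N$ into an infinite set $N_1$ of density $0$, a set $N_2$ of density $t$, and the rest $N_3$. On the $G_\delta$ set $\{d:d|_{N_1}\in\Sigma',\ d|_{N_3}=0\}$ consider the map $d\mapsto\psi_t(d|_{N_1})$. Its nonempty fibres have dimension $t$. Placing copies of these sets in disjoint cylinders, we obtain a $G_\delta$ set $G$ and a continuous map $\Psi:G\to[0,1]$ with $\dim_H\Psi^{-1}(a)=\Delta(a)$ for all $a$.

Write $G=\bigcap_nO_n$, with $O_n$ open and decreasing and $O_0=\Sigma$. For a word $w$, let $n(w)$ be the largest $n\le|w|$ with $[w]\subset O_n$. Take a value of $\Psi$ on $[w]\cap G$, or $0$ if this set is empty. Let $u(w)$ be a nearest number to it of the form $i/(n(w)+1)\in[0,1]$ with $i\equiv|w|\pmod2$.

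If $d\in G$, then $n(d|_j)\to\infty$ and $u(d|_j)\to\Psi(d)$. Otherwise $n(d|_j)$ is eventually constant, and the parity condition prevents convergence.
\end{proof}

\subsection{A tree of runs}

A \emph{run} is a word $r=0^n$ or $r=1^n$, of length $|r|=n\ge1$. Put $\ell(r)=\log(2|r|)$. We write elements of $\Sigma$ as concatenations $r_1r_2\cdots$ of runs with alternating letters, possibly ending with an infinite run.

We construct a tree whose vertices are distinct runs. Fix a large $j_0$ and put $k_j=2^{j+j_0}$. To each binary word $w$ of length $j\ge0$ attach a chain of $2k_j$ vertices, said to be of generation $j$. They are alternately runs of zeros and runs of ones, and each is the parent of the next. The last one is the parent of the first vertices in the chains of $w0$ and $w1$.

The lengths are chosen one generation at a time. Put $p=u(w)$ for a run of ones and $p=1-u(w)$ for a run of zeros. The run gets length $i^4$, where $i$ is an integer not used before with
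\[
0\le i-p^{1/4}k_j^4-k_j^3\le k_j^2.
\]
This is possible because there are fewer than $k_j^2$ vertices of generation at most $j$. The length is $(p+O(1/k_j))k_j^{16}$, and it lies in $[k_j^{12},2k_j^{16}]$. In particular $\ell(s)\le2\ell(s^-)$, where $s^-$ is the parent of $s$.

Each $d\in\Sigma$ determines an infinite path from the root. Let $\xi(d)\in\Sigma$ be the concatenation of its runs. Generation $j$ contributes $k_j$ pairs of runs, each of length $(1+o(1))k_j^{16}$ and with frequency of ones $u(d|_j)+o(1)$. One pair is a vanishing fraction of the length so far, while one generation is a definite fraction. Therefore
\begin{equation}\label{eq:freq}
\xi(d)\text{ has frequency of ones }a\quad\Longleftrightarrow\quad u(d|_j)\to a.
\end{equation}

Put $\tau=3/\epsilon$. Let $U(r)=4\tau\ell(r)$ for vertices, $U(r)=\tau\ell(r)$ for other finite runs, and $U(1^\infty)=0$. For a finite run $r$ followed by a finite or infinite run $s$, put
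\[
c(r,s)=\min\Big\{5\tau\ell(r),\ 20\tau\big|\sqrt{|r|}-\sqrt{|s^-|}\big|+U(s^-)-U(s)\Big\},
\]
where the second entry is omitted unless $s$ is a vertex with a parent. Put $b(r,s)=e^{U(r)-U(s)-c(r,s)}$. Call $(r,s)$ a \emph{jump} if it is not an edge of the tree, that is, unless $r=s^-$.

\begin{lem}\label{lem:weights}
On edges $b=1$. For a jump between finite runs, $b(r,s)\le(2|r|)^{-\tau}(2|s|)^{-\tau}$. Also $b(r,1^\infty)\le(2|r|)^{-\tau}$.
\end{lem}

\begin{proof}
On an edge the second entry is the minimum, which gives $b=1$. When the first entry is the minimum, the bounds follow from $\tau\ell\le U\le4\tau\ell$. In the remaining case $r\ne s^-$ and
\[
-\log b(r,s)=20\tau x+4\tau\ell(s^-)-U(r),\qquad x=\big|\sqrt{|r|}-\sqrt{|s^-|}\big|.
\]
If $r$ is a vertex, then $|r|$ and $|s^-|$ are distinct fourth powers, so $x\ge|r|^{1/4}\ge\ell(r)/4$. If it is not, use $20x\ge4x\ge2(\ell(r)-\ell(s^-))$. In both cases the right hand side is at least $\tau\ell(r)+2\tau\ell(s^-)\ge\tau\ell(r)+\tau\ell(s)$.
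\end{proof}

\subsection{The measure and the map}

Put
\[
W(r_1,\dots,r_n)=e^{-U(r_1)}\prod_{i<n}b(r_i,r_{i+1})=\exp\Big(-\sum_{i<n}c(r_i,r_{i+1})-U(r_n)\Big).
\]
Let $m(r)=2^{-j}$ for vertices of generation $j$, and $m(r)=0$ for other runs. We define a measure $\nu$ on $\Sigma$ as the sum of two parts.
\begin{itemize}
\item Each sequence $r_1\cdots r_n1^\infty$, $n\ge1$, is an atom of mass $W(r_1,\dots,r_n,1^\infty)$.
\item The non-atomic part lives on the sequences which eventually follow the tree. Those which begin with the runs $r_1,\dots,r_n$ and have no later jump get mass $W(r_1,\dots,r_n)m(r_n)$.
\end{itemize}
The second rule is consistent because $b=1$ on edges.

Cutting a sequence at its jumps leaves blocks, and a finite block is determined by its first and last run. Moreover $\sum_r(2|r|)^{-3}<1/3$, where the sum is over all finite runs. By Lemma \ref{lem:weights}, summing over a block between two jumps therefore contributes a factor of at most $1/9$. Let $[r_1,\dots,r_n]$ be the cylinder of sequences with these first $n$ runs. Summing over the number of later jumps, we get
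\begin{equation}\label{eq:mass}
\nu[r_1,\dots,r_n]\le W(r_1,\dots,r_n)\Big(m(r_n)+2\sum_s(2|s|)^{-\tau}\Big),
\end{equation}
where $s$ ranges over $r_n$ and its descendants, if any. The bracket is at most $2$, so $\nu$ is finite. Since $\tau\epsilon=3$, the same summation gives
\begin{equation}\label{eq:jumps}
\sum\nu[r_1,\dots,r_n]^\epsilon\le2\cdot9^{-j},
\end{equation}
where the sum is over the cylinders in which $(r_{n-1},r_n)$ is the $j$th jump. We now normalise $\nu$, which changes these bounds by constant factors.

Let $r'$ be the run $r$ with one letter removed, and put $c(\emptyset,s)=0$. Define
\[
\Phi(r_1r_2\cdots)=c(r_1,r_2)-c(r_1',r_2),\qquad\Phi(0^\infty)=\Phi(1^\infty)=0.
\]
By the second expression for $W$,
\begin{equation}\label{eq:jac}
\nu(\sigma B)=\int_Be^\Phi\,d\nu
\end{equation}
for Borel sets $B$ contained in $[1]$ or in $[0]\setminus\{01^\infty\}$.

The definition of $c$ gives $|\Phi|\le K|r_1|^{-1/2}$ for some constant $K$. The second entry in $c(r,s)$ can be the minimum only if $|s^-|=O(|r|)$. So, after increasing $K$, the value of $\Phi$ does not depend on $r_2$ once $|r_2|\ge K|r_1|^2$. In particular $\Phi$ is continuous.

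Order $\Sigma$ lexicographically and put $\pi(\xi)=\nu\{\xi':\xi'<\xi\}$. The atoms of $\nu$ are exactly the points $w01^\infty$. Hence $\pi$ is an increasing homeomorphism onto a Cantor set $A$ containing $0$ and $1$. Its gaps are the intervals $G_w=(\pi(w01^\infty),\pi(w10^\infty))$, of length $\nu\{w01^\infty\}$. Lebesgue measure on $A$ is the image of the non-atomic part of $\nu$.

Define $T'=e^\Phi\circ\pi^{-1}$ on $A$. On a gap $G_w=(x,y)$ with $w\ne\emptyset$ put
\[
T'(z)=T'(x)+\big(T'(y)-T'(x)\big)\rho\Big(\frac{z-x}{y-x}\Big).
\]
Here $\rho\le1$ is a fixed Lipschitz function of mean zero with $\rho(0)=0$ and $\rho(1)=1$, whose negative part is so small that $\inf T'>0$. On each of the two components of $[0,1]\setminus G_\emptyset$, let $T$ be the integral of $T'$ from the left endpoint. By \eqref{eq:jac}, $T\circ\pi=\pi\circ\sigma$. On $G_\emptyset$ let $T$ be a tent map of this gap. Then $T$ and $A$ satisfy the assumptions of Section \ref{sec:maps}.

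We check that $T'$ is H\"older on the first component; the second is treated in the same way. Let $J_n$ be the convex hull of $\pi[0^n1]\cup\overline{G_{0^n}}$. These intervals tile the component with $0$ removed, and $T'=1+O(n^{-1/2})$ on $J_n$. If we remove from $J_n$ the gaps $G_w$ with $w=0^n1^s$, $0\le s\le Kn^2$, then $T'$ is constant on each remaining interval. For these $w$, the sequence $w01^\infty$ has at most three finite runs, each of length $O(n^2)$. As $c(r,s)\le5\tau\ell(r)$, we get $1/|G_w|=O(n^{30\tau})$. So $T'$ has Lipschitz constant $O(n^{30\tau})$ on $J_n$. Consequently, for every $n$,
\[
|T'(x)-T'(y)|=O\big(n^{30\tau}|x-y|+n^{-1/2}\big).
\]
Taking $n$ close to $|x-y|^{-1/(30\tau+1)}$ proves the H\"older property.

\subsection{The spectrum}

Let $f$ be as in the theorem. The germs $0^+$ and $1^-$ are fixed and have $\phi=0$. By Lemma \ref{lem:omega}, $H_p=[0,1]$.

By \eqref{eq:jumps}, the points with infinitely many jumps form a set of dimension at most $\epsilon$. A sequence which eventually follows the tree has run lengths tending to infinity, so it is not recurrent. The remaining sequences are eventually constant, and there are countably many of them. Hence every non-atomic invariant measure lives on a set of dimension at most $\epsilon$, and $\hyp(A)\le\epsilon$.

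The map $\iota=\pi\circ\xi:\Sigma\to A$ preserves the Hausdorff dimension of subsets. Indeed, vertices of generation at least $j$ have length at least $2^j$, so $\iota$ is Lipschitz by \eqref{eq:mass}. For the other inequality, relabel the two children of each binary word so that $\iota$ becomes increasing. This is an isometry of $\Sigma$. The image under $\iota$ of the fair coin measure is bounded by a multiple of Lebesgue measure. Its distribution function is therefore Lipschitz, and it sends $\iota(d)$ to the number with binary expansion $d$.

By \eqref{eq:freq} and Lemma \ref{lem:code}, $\dim_H(L_a\cap\iota\Sigma)=\Delta(a)$. The points of $L_a$ which eventually follow the tree form a countable union of bi-Lipschitz images of subsets of $L_a\cap\iota\Sigma$. The rest of $L_a$ has dimension at most $\epsilon\le\Delta(a)$. This completes the proof of Theorem \ref{thm:para}.

\section{Examples of exceptional levels}\label{sec:examples}

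We prove Theorem \ref{thm:affine}. We start from a skew product with two ergodic measures, of the kind discovered by Veech \cite{V}. We give it a conformal measure by Patterson's method \cite{P}. Then we blow up a backward orbit, as in the construction of wandering intervals for affine interval exchanges \cite{CG}. The conformal measure and the blown-up orbit will see different ergodic measures.

\subsection{The skew product}

Let $q_1$ be a large power of $2$, let $q_{k+1}=2^{q_k^3}$, and put $\theta=\sum_k1/q_k$. Then $q_k\theta$ is an odd integer plus a number $\eta_k\in(q_k/q_{k+1},2q_k/q_{k+1})$. So $\theta$ is irrational, and any $q_k$ consecutive points of an orbit of the rotation by $\theta$ cut the circle into arcs with lengths between $1/(2q_k)$ and $2/q_k$. Put
\[
b_k=2(\eta_1+\dots+\eta_k),\qquad b=\lim_kb_k,\qquad n_k=2(q_1+\dots+q_k).
\]
Then $b_k\equiv n_k\theta\pmod1$ and $n_k\le3q_k$. Let $\gamma=-1$ on $[0,b)$ and $\gamma=1$ elsewhere. On $X=(\R/\mathbb Z)\times\{\pm1\}$ define
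\[
R(x,s)=(x+\theta,\gamma(x)s).
\]

Let $e_k=-1$ on the disjoint arcs $[b_{k-1},b_{k-1}+\eta_k)+j\theta$, $1\le j\le q_k$, and $e_k=1$ elsewhere. Then $e_k(x+\theta)=-e_k(x)$ exactly on $[b_{k-1},b_k)$. So $\zeta_k=e_1\cdots e_k$ satisfies
\begin{equation}\label{eq:cob}
\zeta_k(x+\theta)=\gamma(x)\zeta_k(x)\qquad\text{for }x\notin[b_k,b).
\end{equation}
The $\zeta_k$ converge almost everywhere to a function $\zeta$, which differs from $\zeta_k$ on a set of measure at most $\sum_{i>k}q_i\eta_i\le q_{k+1}^{-2}$. The case $k=0$ gives $c:=\int\zeta>0$.

Lifting Lebesgue measure to the graphs of $\pm\zeta$ gives ergodic measures $\mu^\pm$. Every invariant probability measure projects to Lebesgue measure, so it is a convex combination of these two.

Both measures have full support. Indeed, $\zeta_k$ jumps only at the points $j\theta$, $1\le j\le n_k$. So for large $k$ a given arc contains a subarc of length $10/q_k$ on which $\zeta_{k-1}$ is constant. There $\zeta_k$ takes each sign on a set of measure at least $\eta_k>q_{k+1}^{-2}$, so $\zeta$ takes each sign with positive measure.

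Put $\omega(x,s)=c-s$. Then $\int\omega\,d\mu^+=0$ and $\int\omega\,d\mu^-=2c$. Limits of empirical measures of $R$ project to Lebesgue measure, so they have no atoms and are invariant. Hence
\begin{equation}\label{eq:generic}
\limsup_{n\to\infty}\frac1nS_n\omega(z)\le0\quad\Longrightarrow\quad z\text{ is generic for }\mu^+.
\end{equation}

\begin{lem}\label{lem:conf}
There is a non-atomic probability measure $m$ on $X$ with $m(RB)=\int_Be^\omega\,dm$ for all Borel sets $B$. Moreover, $m$-almost every point is generic for $\mu^+$.
\end{lem}

\begin{proof}
Let $d_j$ be the jump of $\zeta_k$ at $j\theta$. Then $|d_j|\le2$, $\sum d_j=0$ and
\[
\zeta_k(x)-\int\zeta_k=\sum_{j=1}^{n_k}d_j\big(\{x\}-\{x-j\theta\}\big).
\]
By telescoping, all Birkhoff sums of this function under the rotation have modulus at most $n_k(n_k+1)\le10q_k^2$.

An orbit segment of length $n\le q_{k+1}$ visits $[b_k,b)$ at most once. By \eqref{eq:cob} it splits into at most two parts, on each of which $s\zeta_k(x)$ is constant. Since $|\int\zeta_k|\le c+2q_{k+1}^{-2}$, we obtain
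\begin{equation}\label{eq:lower}
S_n\omega\ge-21q_k^2\quad\text{on }X,\qquad0\le n\le q_{k+1}.
\end{equation}
Note that $e^{21q_k^2}/q_{k+1}\to0$.

Take $z$ generic for $\mu^+$. For $t>0$ let $m_t$ be the normalisation of the finite measure $\sum_{n\ge0}e^{S_n\omega(z)-tn}\delta_{R^nz}$. By \eqref{eq:lower}, the normalising sum tends to infinity as $t\to0$. Visits to an arc $I$ shorter than $1/(2q_{k+1})$ are at least $q_{k+1}$ steps apart. Comparing the weight of each visit with the $q_{k+1}$ weights starting from it, we get from \eqref{eq:lower} that
\[
m_t(I)\le e^{21q_k^2+tq_{k+1}}/q_{k+1}.
\]
So a weak* limit point $m$ of $m_t$ as $t\to0$ has no atoms. For continuous $u$, the difference $\int u\,dm_t-e^{-t}\int(u\circ R)e^\omega\,dm_t$ tends to $0$. As $R$ has finitely many discontinuities, we may pass to the limit, and this gives the required identity.

Finally, $\int e^{S_n\omega}\,dm=1$ for all $n$. The last assertion follows from Markov's inequality, the Borel--Cantelli lemma and \eqref{eq:generic}.
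\end{proof}

\subsection{The affine maps}

Choose $z_0\in X$ whose first coordinate is not in $\{0,b\}+\mathbb Z\theta$ and whose backward orbit $z_n=R^{-n}z_0$ is equidistributed for $\mu^-$. This orbit is dense. Put $w_n=w_0e^{-S_n\omega(z_n)}$. Then $\frac1n\log w_n\to-2c$, so for small $w_0>0$ we have
\begin{equation}\label{eq:w}
w_n\le e^{-c(n+1)}\quad(n\ge0),\qquad M\sum_nw_n^\epsilon<1.
\end{equation}
In particular $\kappa=1-M\sum_nw_n>0$.

Cut both circles of $X$ at $0$, and lay $M$ copies of $X$ side by side to form $[0,2M]$. Let $R$ and $\omega$ act on each copy. Give the $i$th copy the measure $\kappa v_im+\sum_nw_n\delta_{z_n}$. Together these form a probability measure $\nu$ of full support, and $\nu(RB)=\int_Be^\omega\,d\nu$ whenever $B$ contains no copy of $z_0$. Let $\pi:[0,1]\to[0,2M]$ be the continuous nondecreasing map which sends Lebesgue measure to $\nu$. The preimage of the $i$th copy of $z_n$ is an interval of length $w_n$, whose interior we call $J^i_n$.

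The point $z_0$ and the points with first coordinate $0$, $b$ or $1-\theta$ cut each copy into seven open intervals $I$. On each of them $R$ is a translation and $\omega$ is constant. Let $T=T_v$ be increasing and affine from $\pi^{-1}I$ onto $\pi^{-1}RI$, and from each $J^i_0$ onto $(0,1)$. There are $8M$ pieces, and their slopes $e^\omega$ and $1/w_0$ do not depend on $v$. On the pieces of the first kind $\pi\circ T=R\circ\pi$. Hence $TJ^i_{n+1}=J^i_n$, and $T^{n+1}$ maps $J^i_n$ affinely onto $(0,1)$.

An open interval either contains some $J^i_n$ or is contained in one. In the second case $T^{n+1}$ expands it by a factor of at least $e^c$, and this cannot be repeated forever. So every open interval admits a branch from $(0,1)$ into it. It follows that $T$ is transitive with positive entropy and that the partition is generating.

The one-sided itineraries of the partition points are determined by $R$, because the inner sides of the endpoints of $J^i_0$ are mapped to $0^+$ and $1^-$. They do not depend on $v$. Having the same kneading data and generating partitions, the maps $T_v$ are conjugate.

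\subsection{Their spectra}

Let $\Lambda_i$ be the preimage under $\pi$ of the $i$th copy, with all the $J^i_n$ removed. Let $\mu_i$ be the unique lift of $\mu^+$ to $\Lambda_i$. It has no atoms. The orbit of $x\in\Lambda_i\setminus Z$ stays in $\Lambda_i$. If $\pi(x)$ is generic for $\mu^+$, then $x$ is generic for $\mu_i$, and so $A(x,f)=\int f\,d\mu_i$ for every regular $f$. Lebesgue measure on $\Lambda_i$ projects to $\kappa v_im$. Thus Lemma \ref{lem:conf} proves part (2) of Theorem \ref{thm:affine}.

A point outside $Z$ either visits $\bigcup_iJ^i_0$ infinitely often or eventually lands in some $\Lambda_i$. We have three dimension estimates.
\begin{itemize}
\item For every $j$, the points of the first kind are covered by intervals whose lengths, raised to the power $\epsilon$, sum to $(M\sum w_n^\epsilon)^j$. So they form a set of dimension at most $\epsilon$.
\item The set $\Lambda_i\setminus Z$ meets only $O(n)$ cylinders of level $n$, since $R$ is an interval exchange. A cylinder on which $S_n\phi>\alpha n$ has length at most $e^{-\alpha n}$. Hence $\dim_H(\Lambda_i\cap D^+)=0$.
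\item If $v_i=0$, then $\Lambda_i$ is covered by $n+1$ intervals of total length $\sum_{j\ge n}w_j$. Hence $\dim_H\Lambda_i=0$.
\end{itemize}
By \eqref{eq:generic}, the points of $\Lambda_i\setminus(D^+\cup Z)$ have average $\int f\,d\mu_i$. This proves part (3). The first two estimates also give $\dim_HD^+\le\epsilon$, so $\hyp(A)\le\epsilon$ and $\delta(a)\le\epsilon$.

A periodic orbit avoiding $C$ consists of passages $J^i_n\to\dots\to J^i_0\to(0,1)$, of duration $n+1$ and derivative $1/w_n$. By \eqref{eq:w} its exponent is at least $c$. A non-atomic ergodic measure on a Markov set is a limit of measures on such orbits, so its exponent is also at least $c$. Thus $H_p=\emptyset$, which completes part (1).

Finally, let $f_0=i$ on the preimage of the $i$th copy. For $f=\phi+cf_0/(2M)$ we have $H\subset[c,\infty)$, while $\int f\,d\mu_i=ci/(2M)$. These $M$ levels lie outside $H$. For the other case, take the fixed point in $J^1_0$ and the orbit of period two through $J^1_1$. Change $f_0$ to $0$ near the first orbit and to $M+1$ near the second, within these intervals. The resulting $f$ has $\int f\,d\mu_i=i$, and $H\supset[0,M+1]$ by Lemma \ref{lem:omega}. This completes the proof of Theorem \ref{thm:affine}.

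\end{document}
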